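\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\tf}{\textsc{f}}
\newcommand{\lint}{\llbracket}
\newcommand{\rint}{\rrbracket}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\gb}{\beta}
\newcommand{\gd}{\delta}
\newcommand{\tgd}{\widetilde\delta}
\newcommand{\gep}{\varepsilon}
\newcommand{\go}{\omega}
\newcommand{\gl}{\lambda}
\newcommand{\gL}{\Lambda}
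\newcommand{\gs}{\sigma}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Disordered free field pinning near criticality]{Disordered pinning of the lattice free field near criticality: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the lattice free field $\phi$ in dimension $d\ge3$ with the random pinning potential
\[
\sum_x\big(\gb\go_x-\gl(\gb)+h\big)\ind_{[-1,1]}(\phi(x)),
\]
where $\go$ is an IID field and $\gl(\gb)=\log\bbE[e^{\gb\go}]$. Giacomin and Lacoin proved that the free energy satisfies
\[
\lim_{h\searrow0}\frac{\tf(\gb,h)}{h^2}=\frac1{2\Var(e^{\gb\go-\gl(\gb)})},
\]
and that at most sites $|\phi|$ equals $\gs_d\sqrt{2\log(1/h)}$ to leading order, $\gs_d^2$ being the variance of the free field. We give short, self-contained proofs of both theorems. The free energy is computed by switching on the potential one site at a time, and one application of Gaussian concentration replaces the multiscale analysis of the trajectories. The proofs need only $\bbE[e^{2\gb|\go|}]<\infty$, and they locate the height up to a bounded additive error.
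\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Disorder and the localization transition of the free field}
A small amount of disorder may change the way a system behaves at its critical point. The Harris criterion \cite{Harris} predicts when this happens, but it does not say what the new behavior is, and there are few models for which it is known. One of them is the lattice free field (LFF) in dimension $d\ge3$ interacting with a random substrate. Without disorder its localization transition is of first order. With disorder, Giacomin and Lacoin identified the critical point in \cite{GL18}. They then showed in \cite{GL22} that the free energy vanishes quadratically, with an explicit constant, and they found the height at which the interface lies. Earlier results are in \cite{CM}, and the case $d=2$ is treated in \cite{L2d}.

The statements in \cite{GL22} are simple, but their proofs are long. The purpose of this note is to prove them in a few pages. Apart from basic facts on the random walk, we use only the classical inequalities recalled in Appendix~\ref{sec:classical}.

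\subsection{The free field and the environment}
Let $d\ge3$, $\gL_N:=\lint0,N\rint^d$ and $\gL:=\lint1,N-1\rint^d$. We write $|x|$ for the supremum norm and set $B(x,r):=\{y\in\gL:|y-x|\le r\}$. The Laplacian $\Delta v(x):=\sum_{y\sim x}(v(y)-v(x))$ acts on $\bbR^\gL$, functions being extended by zero outside $\gL$. Thus $\langle v,-\Delta v\rangle$ is the sum of $(v(x)-v(y))^2$ over the edges of $\bbZ^d$.

Under $\bP_N$, the field $\phi$ is centered Gaussian with covariance $G_N:=(-\Delta)^{-1}$ in $\gL$, and it vanishes elsewhere. We denote by $G$ the corresponding Green function on $\bbZ^d$ and set $\gs_d^2:=G(0,0)$. Since $d\ge3$,
\begin{equation}\label{eq:G}
\gs_d^2<\infty,\qquad \lim_{|x|\to\infty}G(0,x)=0,\qquad \rho:=\gs_d^{-2}\sup_{x\ne0}G(0,x)<1 .
\end{equation}

The environment $(\go_x)_{x\in\bbZ^d}$, of law $\bbP$, consists of non-constant IID variables independent of the field. We fix $\gb>0$ and assume that
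\begin{equation}\label{eq:hyp}
\bbE\big[e^{2\gb|\go|}\big]<\infty .
\end{equation}
With $\gl(\gb):=\log\bbE[e^{\gb\go}]$, we set
\[
\eta_x:=\gb\go_x-\gl(\gb)+h,\qquad \xi_x:=e^{\eta_x}-1,\qquad
\chi:=\frac1{2\Var(e^{\gb\go-\gl(\gb)})}.
\]
Then $\bbE[\xi]=e^h-1$, and $\bbE[\xi^2]\to1/(2\chi)$ as $h\to0$.

\subsection{The pinning model}
A site $x$ is a \emph{contact} if $\gd_x:=\ind_{[-1,1]}(\phi(x))$ equals one. The model and its free energy are defined by
\[
\frac{\dd\bP_{N,\go,\gb,h}}{\dd\bP_N}:=\frac{e^{\sum_{x\in\gL}\eta_x\gd_x}}{Z_{N,h}},\qquad
Z_{N,h}:=\bE_N\Big[e^{\sum_{x\in\gL}\eta_x\gd_x}\Big],
\]
\[
\tf(\gb,h):=\lim_{N\to\infty}N^{-d}\,\bbE\log Z_{N,h}.
\]
Summing over $\gL_N$, as in \cite{GL22}, changes neither the measure nor the limit. For the existence of the limit see \cite{CM,GL18}. We do not use it, because we bound both the upper and the lower limit.

\subsection{The main results}

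\begin{theorem}\label{th:F}
Under \eqref{eq:hyp} we have $\tf(\gb,h)\sim\chi h^2$ as $h\searrow0$.
\end{theorem}

\begin{theorem}\label{th:paths}
Assume \eqref{eq:hyp}. For every $\gep>0$ there are positive constants $C_\gep$, $c$ and $h_0$ with the following property. For every $h\in(0,h_0)$, $\bbP$-almost surely, for all sufficiently large $N$,
\[
\bP_{N,\go,\gb,h}\Big(\#\Big\{x\in\gL_N:\ \big||\phi(x)|-\gs_d\sqrt{2\log(1/h)}\big|>C_\gep\Big\}\ge\gep N^d\Big)\le e^{-ch^2N^d}.
\]
\end{theorem}

These statements contain Theorems 1.1 and 1.2 of \cite{GL22}. There $\go$ is assumed to have exponential moments of all orders, and the tolerance on the height is $\gep\sqrt{\log(1/h)}$ in place of $C_\gep$. The error terms for the free energy given in \cite{GL22} are recovered in Remark~\ref{rem:rates}.

\subsection{Discussion of the proofs, earlier work and organization of the paper}

\subsubsection{The free energy}
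The localization strategy is the one found in \cite{GL22}. The field rises to the height at which contacts have density $2\chi h$, and at that height they are nearly independent. Our upper bound is the fractional moment induction of \cite[Sec.~5.2]{GL22}. (Section numbers refer to the arXiv version.)

The difficult direction is the lower bound. In \cite[Sec.~3]{GL22} it starts from a super-additivity theorem of \cite{GL18} and from a decomposition of the LFF into fields supported on overlapping boxes. A second moment computation gives the main term inside each box. A separate argument, in which sites are added one by one under a cap on the number of contacts, gives a rough bound on the overlaps. Boxes and second moments are also used for the Solid-On-Solid model in \cite{LSOS}.

Our observation is that adding sites one by one already gives the sharp constant. We discard the contacts that belong to a large cluster, and we use an exact cancellation to show that the potential at the other sites changes the probability of a contact by only $o(h)$ (Lemma~\ref{th:local}). Super-additivity, the boxes and their overlaps, the second moment computation and the truncation of the disorder are then unnecessary.

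The idea of capping the number of contacts and the Gaussian bounds of Lemma~\ref{th:clusters} come from \cite{GL22}. Splitting the Green function according to the time of a lazy walk is standard, see e.g.\ \cite[Sec.~3.5]{BDG} and, for a variant, \cite{DGRS}. The separation of near and far sites in Lemma~\ref{th:local} is in the spirit of the proof of the Lov\'asz local lemma \cite{EL}.

\subsubsection{The height}
From \cite[Sec.~5]{GL22} we keep the plan of the proof: control the contacts in cubes of volume about $h^{-2}$ by fractional moments, reduce the problem to an estimate under $\bP_N$, and distinguish three cases in each cube.

What changes is the proof of rigidity. In \cite{GL22} a multiscale analysis of second differences shows that the long range part of the field is nearly affine in most cubes. We show that it is nearly \emph{constant} in most cubes (Lemma~\ref{th:flat}). The reason is that for $d\ge3$ the squared oscillation of a function on a cube is bounded by a constant times its Dirichlet energy, whatever the size of the cube. Gaussian concentration therefore applies directly. The upper and lower bounds on the height, which have separate proofs in \cite{GL22}, then follow together.

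\subsubsection{Organization and conventions}
Sections~\ref{sec:UB} and~\ref{sec:LB} prove Theorem~\ref{th:F}, and Section~\ref{sec:H} proves Theorem~\ref{th:paths}. Throughout, $h>0$ is small. The constants $c,C>0$ may change from line to line. They may depend on $d$, $\gb$, the law of $\go$ and $\gep$, but never on $h$ or $N$. The symbols $o(\cdot)$ and $O(\cdot)$ refer to $h\searrow0$ and are uniform in $N$ and in the sites. A term $O_h(N^{d-1})$ is bounded by $N^{d-1}$ times a constant that may depend on $h$.

\section{Proof of Theorem \ref{th:F}: the upper bound}\label{sec:UB}

Let $(\gd_x)$ be any family of $\{0,1\}$-valued variables, with a law $P$ that does not depend on $\go$. For a finite set $A$, let $Z_A:=E[\exp\sum_{y\in A}\eta_y\gd_y]$, and let $\mu_A$ be the associated Gibbs measure. Since $e^{\eta_x\gd_x}=1+\xi_x\gd_x$, we have
\begin{equation}\label{eq:cavity}
Z_{A\cup\{x\}}=Z_A\,\big(1+\mu_A(\gd_x)\,\xi_x\big)\qquad\text{for }x\notin A,
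\end{equation}
and $\xi_x$ is independent of the pair $(Z_A,\mu_A(\gd_x))$. Both bounds on the free energy come from this identity.

\begin{proposition}\label{th:UB}
For every $\chi'>\chi$ there are $\theta\in(0,1)$ and $h_0>0$ such that, for all $h\in(0,h_0)$, all $P$ and all $A$,
\[
\bbE\big[Z_A^\theta\big]\le\exp\big(\theta\chi'h^2|A|\big).
\]
\end{proposition}

By Jensen's inequality $\bbE\log Z_{N,h}\le\theta^{-1}\log\bbE[Z_{N,h}^\theta]\le\chi'h^2N^d$, which is the upper bound in Theorem~\ref{th:F}.

\begin{proof}
Choose $\theta$ with $\chi/(1-\theta)<\chi'$. By \eqref{eq:cavity} and induction on $|A|$, it suffices to show that $\bbE[(1+q\xi)^\theta]\le1+\theta\chi'h^2$ for all $q\in[0,1]$. Taylor's formula gives
\[
\bbE\big[(1+q\xi)^\theta\big]\le1+\theta\Big(q(e^h-1)-\frac{1-\theta}2\,q^2V_h(q)\Big),\qquad
V_h(q):=\bbE\Big[\frac{\xi^2}{(1+q\xi_+)^2}\Big].
\]
As $V_h(q)\ge V_h(1)\ge c$, the term in parentheses is negative for $q>Ch$, where $C$ depends on $\theta$. For $q\le Ch$ it is at most $(e^h-1)^2/(2(1-\theta)V_h(Ch))$. By dominated convergence $V_h(Ch)\to1/(2\chi)$, so this is smaller than $\chi'h^2$ for small $h$.
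\end{proof}

\section{Proof of Theorem \ref{th:F}: the lower bound}\label{sec:LB}

\begin{proposition}\label{th:LB}
We have $\liminf_{N\to\infty}N^{-d}\,\bbE\log Z_{N,h}\ge(\chi-o(1))h^2$.
\end{proposition}

\subsection{The contribution of one site}
By \eqref{eq:cavity}, adding a site whose contact probability is $q$ changes the expected logarithm of the partition function by
\[
f(q):=\bbE\log(1+q\xi).
\]
For $q\in[0,1]$ we have $|\log(1+q\xi)|\le|\eta|$ and $|\xi|/(1+q\xi)\le e^{|\eta|}$. Hence, by \eqref{eq:hyp}, both $f$ and $f''(q)=-\bbE[\xi^2/(1+q\xi)^2]$ are bounded by a constant, and $f''(q)\to-1/(2\chi)$ as $q,h\to0$. Moreover $f(0)=0$ and $f'(0)=e^h-1$. With $p:=2\chi h$ it follows that $f'(p)=O(h)$, and that
\begin{equation}\label{eq:f}
f(p)=\chi h^2+o(h^2),\qquad f(q)\ge f(p)-Ch|q-p|-C(q-p)^2
\end{equation}
for all $q\in[0,1]$. Our task is thus to make the contact probabilities in \eqref{eq:cavity} equal to $p+o(h)$ in $L^2(\bbP)$.

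\subsection{Splitting the free field}\label{sec:split}
Set
\[
t:=\log(1/h),\qquad R:=\lceil t^8\rceil .
\]
The \emph{bulk} is the set of sites at distance larger than $R$ from $\bbZ^d\setminus\gL$.

\begin{lemma}\label{th:split}
One can write $\phi=\psi+\zeta$ in $\gL$, where $\psi$ and $\zeta$ are independent centered Gaussian fields such that:
\begin{itemize}
\item[(i)] $0\le\Cov(\zeta(x),\zeta(y))\le G(x,y)$, and this covariance vanishes if $|x-y|\ge R$.
\item[(ii)] $\Var\psi(x)\le CR^{-1/2}$ for all $x$. In the bulk $\Var\zeta(x)=s^2$, where $s^2=\gs_d^2+O(R^{-1/2})$ depends neither on $x$ nor on $N$.
\item[(iii)] The covariance matrix $\Sigma$ of $\psi$ satisfies $-\Delta\le\Sigma^{-1}\le2^R(-\Delta)$ in the sense of quadratic forms.
\end{itemize}
\end{lemma}

\begin{proof}
The matrix $Q:=I+\Delta/(8d)$ is the transition matrix of a lazy walk killed outside $\gL$, and its spectrum lies in $[1/2,1)$. We have
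\[
G_N=\frac1{8d}\sum_{0\le j<R}Q^j+\frac1{8d}\sum_{j\ge R}Q^j .
\]
Both terms are positive definite, and we take them as the covariances of $\zeta$ and $\psi$ respectively. Then $\Sigma=Q^RG_N$, which gives (iii). Let $\bar Q$ be the transition matrix of the walk without killing, so that $G=(8d)^{-1}\sum_j\bar Q^j$. We have $0\le Q^j(x,y)\le\bar Q^j(x,y)$, with equality on the right if $x$ is in the bulk and $j<R$. Since $\bar Q^j(x,y)=0$ for $|x-y|>j$ and $\bar Q^j(0,0)\le Cj^{-d/2}$, we obtain (i) and (ii).
\end{proof}

We keep the notation $\bP_N$ for the law of $(\psi,\zeta)$. Given $\psi$, a bulk site $x$ is a contact with probability $g(\psi(x))$, where
\[
g(a):=\frac1{s\sqrt{2\pi}}\int_{a-1}^{a+1}e^{-z^2/(2s^2)}\,\dd z .
\]
This function is even and decreasing in $|a|$. Define $u>0$ by $g(u)=p$. The Gaussian tail estimate gives $(u-1)^2/(2s^2)=t+O(\log t)$, whence
\begin{equation}\label{eq:u}
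u=\gs_d\sqrt{2t}+1+o(1).
\end{equation}
Replacing $z$ by $z+b$ in the integral, we also see that
\begin{equation}\label{eq:g}
g(u+b)=p\,\exp\big(-bu/s^2+O(|b|)\big)\qquad\text{uniformly for }|b|\le1 .
\end{equation}

\subsection{Proof of Proposition \ref{th:LB}}

\subsubsection{Step 1: freezing the long range part}
Let $\cS$ be the set of functions $\psi$ such that $|\psi(x)-u|\le R^{-1/8}$ for all $x\in\gL$. By Lemma~\ref{th:split}(ii),
\[
\bP_N\big(|\psi(x)|>R^{-1/8}\big)\le2e^{-cR^{1/4}}\le h^4 .
\]
By (iii), $\langle\ind_\gL,\Sigma^{-1}\ind_\gL\rangle\le2^R\,2dN^{d-1}$. The Gaussian inequality \eqref{eq:sidak} therefore gives $\log\bP_N(\psi\in\cS)\ge-h^3N^d-O_h(N^{d-1})$.

Let $Z^\psi$ be the partition function in which $\psi$ is fixed and only $\zeta$ is integrated. Restricting to $\psi\in\cS$ and applying Jensen's inequality, we get
\begin{equation}\label{eq:freeze}
\bbE\log Z_{N,h}\ge\inf_{\psi\in\cS}\bbE\log Z^\psi-h^3N^d-O_h(N^{d-1}).
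\end{equation}
For the rest of this section we fix $\psi\in\cS$ and write $E$ for the expectation over $\zeta$. All estimates are uniform in $\psi\in\cS$.

\subsubsection{Step 2: discarding large clusters of contacts}

\begin{lemma}\label{th:clusters}
There are $\alpha\in(0,1)$ and an integer $k$, depending only on $d$, such that for small $h$ and distinct sites
\[
E[\gd_x]E[\gd_y]\le h^{1+\alpha},\qquad E[\gd_x\gd_y]\le h^{1+\alpha},\qquad E[\gd_{x_1}\cdots\gd_{x_k}]\le h^4 .
\]
\end{lemma}

\begin{proof}
A contact at $x$ forces $\zeta(x)\le2-u$. The Gaussian tail bound for the average of $\zeta(x_1),\dots,\zeta(x_j)$ gives
\[
E[\gd_{x_1}\cdots\gd_{x_j}]\le e^{-(u-2)^2/(2\Gamma)}=h^{(1+o(1))\gs_d^2/\Gamma},\qquad
\Gamma:=\frac1{j^2}\sum_{i,i'=1}^jG(x_i,x_{i'}).
\]
For $j=1$ we have $\Gamma=\gs_d^2$, and for $j=2$ we have $\Gamma\le\gs_d^2(1+\rho)/2$. So any positive $\alpha<(1-\rho)/(1+\rho)$ will do. For $j=k$ and any $r\ge1$ we have $\Gamma\le(2r+1)^d\gs_d^2/k+\sup_{|z|>r}G(0,z)$. By \eqref{eq:G} this is at most $\gs_d^2/5$ if $r$ and then $k$ are chosen large.
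\end{proof}

We define the \emph{retained} contacts by
\[
\tgd_x:=\gd_x\,\ind\{B(x,R)\text{ contains fewer than }k\text{ contacts}\}.
\]
The variable $\tgd_x$ depends only on the restriction of $\zeta$ to $B(x,R)$, and
\begin{equation}\label{eq:lost}
E[\gd_x-\tgd_x]\le(2R+1)^{dk}h^4\le h^3 .
\end{equation}
A set of diameter at most $R$ contains fewer than $k$ retained contacts. Hence $B(x,5R)$ never contains more than $m:=10^dk$ of them. Their effect is measured by
\[
K_x:=\max\Big\{e^{\sum_{y\in S}|\eta_y|}:\ S\subset B(x,5R),\ |S|\le2m\Big\}.
\]
Bounding the maximum by a sum and using \eqref{eq:hyp}, we find
\begin{equation}\label{eq:K}
\bbE[K_x^2]\le\sum_S\bbE\big[e^{2|\eta|}\big]^{|S|}\le CR^{2dm}.
\end{equation}
This is only a power of $\log(1/h)$.

\subsubsection{Step 3: the potential has little local effect}
Let $\widetilde Z_A$ and $\widetilde\mu_A$ be defined as in Section~\ref{sec:UB}, with $\tgd$ in place of $\gd$. We regard $\widetilde\mu_A$ as a law for $\zeta$.

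\begin{lemma}\label{th:local}
Let $A\subset\gL$ and $x\in\gL$. Let $\cC$ be the event that $A\cap B(x,3R)$ contains a contact. If $F$ is a bounded function of the restriction of $\zeta$ to $B(x,R)$, then
\[
\big|\widetilde\mu_A(F)-E[F]\big|\le K_x\,E\big[\,|F-E[F]|\,\ind_\cC\big].
\]
\end{lemma}

\begin{proof}
Write $\exp\sum_{y\in A}\eta_y\tgd_y=W_1W_2W_3$, where the three factors collect the sites with $|y-x|\le3R$, with $3R<|y-x|\le5R$ and with $|y-x|>5R$. Set $\bar F:=F-E[F]$.

The product $W_2W_3$ depends only on $\zeta$ outside $B(x,2R)$, so it is independent of $\bar F$ by Lemma~\ref{th:split}(i). Thus $E[\bar FW_2W_3]=0$, and
\[
\widetilde\mu_A(F)-E[F]=\frac{E\big[\bar F\,(W_1W_2-W_2)\,W_3\big]}{E[W_1W_2W_3]}.
\]
Let $w$ be the minimum of $\exp\sum_{y\in S}\eta_y$ over the sets $S\subset B(x,5R)$ with $|S|\le m$. Both $W_1W_2$ and $W_2$ take their values in $[w,K_xw]$, and they coincide outside $\cC$. So the denominator is at least $wE[W_3]$, and the numerator is at most $K_xw\,E[|\bar F|\ind_\cC W_3]$ in absolute value. Finally, $W_3$ depends only on $\zeta$ outside $B(x,4R)$, so it is independent of $|\bar F|\ind_\cC$. The factor $wE[W_3]$ cancels, and the lemma follows.
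\end{proof}

\subsubsection{Step 4: adding the sites one at a time}
Order $\gL$ arbitrarily. Let $A_x$ be the set of sites that precede $x$, and set $q_x:=\widetilde\mu_{A_x}(\tgd_x)$. By \eqref{eq:cavity},
\[
\bbE\log\widetilde Z_\gL=\sum_{x\in\gL}\bbE[f(q_x)].
\]
Since $x\notin A_x$, Lemmas~\ref{th:local} and~\ref{th:clusters} give
\[
\big|q_x-E[\tgd_x]\big|\le K_x\sum_{y\in B(x,3R)\setminus\{x\}}E\big[(\gd_x+E[\gd_x])\,\gd_y\big]\le CR^dK_x\,h^{1+\alpha}.
\]
For $x$ in the bulk, \eqref{eq:g} and \eqref{eq:lost} give $|E[\tgd_x]-p|\le ChuR^{-1/8}+h^3$. Using \eqref{eq:K} we obtain for such $x$
\begin{equation}\label{eq:q}
\bbE\big[(q_x-p)^2\big]^{1/2}\le Ch\,r_h,\qquad r_h:=uR^{-1/8}+R^{d(m+1)}h^\alpha=o(1).
\end{equation}
We apply \eqref{eq:f} in the bulk and the bound $f\ge-C$ elsewhere. This yields
\begin{equation}\label{eq:tildeZ}
\bbE\log\widetilde Z_\gL\ge\big(f(p)-Ch^2r_h\big)N^d-O_h(N^{d-1}).
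\end{equation}

It remains to put back the discarded contacts. Lemma~\ref{th:local} with $F=\gd_x-\tgd_x$, together with \eqref{eq:lost}, gives $\widetilde\mu_\gL(\gd_x-\tgd_x)\le3K_xh^3$. By Jensen's inequality,
\[
\log Z^\psi-\log\widetilde Z_\gL=\log\widetilde\mu_\gL\Big(e^{\sum_x\eta_x(\gd_x-\tgd_x)}\Big)\ge-3h^3\sum_{x\in\gL}|\eta_x|K_x .
\]
By Cauchy--Schwarz and \eqref{eq:K}, $\bbE[|\eta_x|K_x]\le CR^{dm}$. Combining this with \eqref{eq:freeze} and \eqref{eq:tildeZ}, we arrive at
\begin{equation}\label{eq:final}
\liminf_{N\to\infty}N^{-d}\,\bbE\log Z_{N,h}\ge f(p)-Ch^2r_h-CR^{dm}h^3=\chi h^2+o(h^2).
\end{equation}
This proves Proposition~\ref{th:LB}, and hence Theorem~\ref{th:F}. \qed

\begin{rem}\label{rem:rates}
The same proof gives error terms when $\bbE[e^{3\gb|\go|}]<\infty$. In that case $f'''$ is bounded, so $f(q)=hq-q^2/(4\chi)+O(h^3+q^3)$. As $f$ is concave, both $f(p)$ and $\max f$ equal $\chi h^2+O(h^3)$, and \eqref{eq:cavity} shows that $\tf(\gb,h)\le\max f$. For the lower bound take $R=\lceil h^{-\gamma}\rceil$. Since $\alpha$, $k$ and $m$ depend only on $d$, Steps 1--4 hold as written when $\gamma=\gamma(d)>0$ is small. Then \eqref{eq:final} gives, for some $\gamma'=\gamma'(d)>0$,
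\[
\chi h^2-Ch^{2+\gamma'}\le\tf(\gb,h)\le\chi h^2+Ch^3 .
\]
We do not need these bounds below, where $R=\lceil t^8\rceil$.
\end{rem}

\section{Proof of Theorem \ref{th:paths}: the height of the field}\label{sec:H}

Fix $\gep\in(0,1)$. An event $\cA$ for the field $\phi$, depending on $N$ and $h$ but not on $\go$, is called \emph{negligible} if there is $c>0$ such that, for every small $h$, almost surely
\[
\bP_{N,\go,\gb,h}(\cA)\le e^{-ch^2N^d}\qquad\text{for all large }N.
\]
A finite union of negligible events is negligible. We set $Z_{N,h}(\cA):=Z_{N,h}\,\bP_{N,\go,\gb,h}(\cA)$.

\subsection{Step 1: two criteria for negligibility}

\begin{lemma}\label{th:crit}
The event $\cA$ is negligible if there are $c>0$ and $\theta\in(0,1)$ such that one of the following bounds holds for all small $h$ and all $N\ge N_0(h)$:
\[
\text{\rm(a)}\ \ \bbE\big[Z_{N,h}(\cA)^\theta\big]\le e^{\theta(\chi-c)h^2N^d},\qquad\qquad
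\text{\rm(b)}\ \ \bP_N(\cA)\le e^{-ch^2N^d}.
\]
\end{lemma}

\begin{proof}
Replacing $\go_x$ by $\go'_x$ changes $\log Z_{N,h}$ by at most $\gb|\go_x-\go_x'|$. Hence $\Var(N^{-d}\log Z_{N,h})\le CN^{-d}$ by the Efron--Stein inequality. This is summable in $N$, so $N^{-d}(\log Z_{N,h}-\bbE\log Z_{N,h})\to0$ almost surely. By Proposition~\ref{th:LB}, for small $h$ we have almost surely $Z_{N,h}\ge e^{(\chi-c/4)h^2N^d}$ for large $N$.

Under (a), Markov's inequality and the Borel--Cantelli lemma show that almost surely $Z_{N,h}(\cA)\le e^{(\chi-c/2)h^2N^d}$ for large $N$. So $\cA$ is negligible. Under (b), Proposition~\ref{th:UB} with $P=\bP_N(\,\cdot\,|\,\cA)$ and $\chi'=\chi+c/2$ gives (a), with $c/2$ in place of $c$.
\end{proof}

\subsection{Step 2: the number of contacts in a cube}
Let $M$ be a large constant, and set
\begin{equation}\label{eq:n}
\ell:=\big\lceil(M/h^2)^{1/d}\big\rceil,\qquad n:=(N/\ell)^d,\qquad\text{so that}\quad\frac{h^2N^d}{2M}\le n\le\frac{h^2N^d}M .
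\end{equation}
From now on a \emph{cube} is a set $\ell z+\lint1,\ell\rint^d$, $z\in\bbZ^d$, contained in the bulk. There are at most $n$ cubes, and they cover all but $O_h(N^{d-1})$ sites of $\gL_N$. A cube is \emph{poor} if it has at most $\chi h\ell^d/2$ contacts, \emph{rich} if it has at least $5\chi h\ell^d/\gep$ contacts, and \emph{typical} otherwise.

\begin{lemma}\label{th:count}
If $M$ is large enough, the event that at least $\gep n$ cubes are rich and the event that at least $\gep n$ cubes are poor are both negligible.
\end{lemma}

\begin{proof}
Let $\cA$ be the first event. On $\cA$ there are at least $5\chi hN^d$ contacts, so $Z_{N,h}(\cA)\le e^{-5\chi h^2N^d}Z_{N,2h}$. Proposition~\ref{th:UB} with $\chi'=5\chi/4$ gives $\bbE[Z_{N,h}(\cA)^\theta]\le1$, and Lemma~\ref{th:crit}(a) applies.

Now let $\cA$ be the second event, and take $\theta$ from Proposition~\ref{th:UB} with $\chi'=(1+\gep/4)\chi$. Let $U$ be a union of at least $\gep n$ cubes, so that $|U|\ge\gep N^d$. Let $\cA_U$ be the event that all these cubes are poor. Averaging over the disorder in $U$ gives
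\[
\bbE\big[Z_{N,h}(\cA_U)\,\big|\,(\go_x)_{x\notin U}\big]
=\bE_N\Big[\ind_{\cA_U}\,e^{h\sum_{x\in U}\gd_x+\sum_{x\in\gL\setminus U}\eta_x\gd_x}\Big]\le e^{\chi h^2|U|/2}Z_{\gL\setminus U},
\]
in the notation of Section~\ref{sec:UB} with $P=\bP_N$. By the conditional Jensen inequality and Proposition~\ref{th:UB},
\[
\bbE\big[Z_{N,h}(\cA_U)^\theta\big]\le e^{\theta h^2(\chi|U|/2+\chi'(N^d-|U|))}\le e^{\theta(1-\gep/4)\chi h^2N^d}.
\]
There are at most $2^n\le e^{h^2N^d/M}$ choices for $U$, and $Z_{N,h}(\cA)^\theta\le\sum_UZ_{N,h}(\cA_U)^\theta$. If $M\ge8/(\theta\chi\gep)$, Lemma~\ref{th:crit}(a) applies with $c=\chi\gep/8$.
\end{proof}

We fix such an $M$. It does not depend on $h$. The disorder plays no further role.

\subsection{Step 3: the long range part is flat}
We use again the decomposition $\phi=\psi+\zeta$ of Section~\ref{sec:split}. Write $\osc_Bv:=\max_Bv-\min_Bv$, and call a cube $B$ \emph{flat} if $\osc_B\psi\le1$.

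\begin{lemma}\label{th:flat}
For small $h$, the $\bP_N$-probability that at least $\gep n$ cubes are not flat is at most $e^{-cn}$.
\end{lemma}

\begin{proof}
Consider the seminorm $\|v\|:=(\sum_B(\osc_Bv)^2)^{1/2}$, where the sum is over all cubes. The cubes are disjoint, so Lemma~\ref{th:osc} and Lemma~\ref{th:split}(iii) give
\[
\|v\|^2\le C\langle v,-\Delta v\rangle\le C\langle v,\Sigma^{-1}v\rangle .
\]
Thus $\|\psi\|$ is a $\sqrt C$-Lipschitz function of the standard Gaussian vector $\Sigma^{-1/2}\psi$. By \eqref{eq:max} and Lemma~\ref{th:split}(ii), for small $h$,
\[
\bE_N\|\psi\|^2\le4\sum_B\bE_N\Big[\max_B\psi^2\Big]\le CnR^{-1/2}\log\ell\le Cn\,t^{-3}\le\gep n/4 .
\]
On the event in the statement we have $\|\psi\|\ge\sqrt{\gep n}\ge\bE_N\|\psi\|+\frac12\sqrt{\gep n}$. The concentration inequality \eqref{eq:conc} concludes the proof.
\end{proof}

\subsection{Step 4: typical cubes lie at the right height}
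Given $T>0$, call a cube \emph{misplaced} if $\big||\phi(x)|-u\big|>T+2$ at more than $\gep\ell^d$ of its sites.

\begin{lemma}\label{th:mis}
If the constant $T$ is large enough, the event that at least $2\gep n$ cubes are both typical and misplaced is negligible.
\end{lemma}

\begin{proof}
Choose $\kappa\in(0,1)$ with $2\kappa^{\gep2^{-d}}\le e^{-1}$, and then $T$ with $\gs_d^2/(\gep T^2)\le\kappa$. Work under $\bP_N$, conditionally on $\psi$. We claim that for small $h$ a flat cube $B$ is both typical and misplaced with probability at most $\kappa$. Let $X$ be the number of contacts in $B$, and let $\bar X=\sum_{x\in B}g(\psi(x))$ be its conditional mean. There are three cases.
\begin{itemize}
\item[(i)] \emph{$|\psi|\ge u+1$ on all of $B$.} By \eqref{eq:g}, $\bar X\le g(u+1)\ell^d=o(h\ell^d)$. By Markov's inequality $B$ is poor with probability $1-o(1)$.
\item[(ii)] \emph{$|\psi|\le u-1$ on all of $B$.} By \eqref{eq:g}, $\bar X\ge g(u-1)\ell^d\ge10\chi h\ell^d/\gep\ge c/h$. Lemma~\ref{th:split}(i) gives $\Var X\le(2R+1)^d\bar X$. By Chebyshev's inequality, with probability $1-O(R^dh)$ we have $X\ge\bar X/2$, and then $B$ is rich.
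\item[(iii)] \emph{Neither of the above holds.} As $B$ is flat, $\big||\psi|-u\big|\le2$ on $B$. If $B$ is misplaced, then $|\zeta|>T$ at more than $\gep\ell^d$ of its sites. By Markov's inequality this has probability at most $\gs_d^2/(\gep T^2)\le\kappa$.
\end{itemize}
This proves the claim.

Divide the cubes $\ell z+\lint1,\ell\rint^d$ into $2^d$ classes according to the parities of the coordinates of $z$. Since $\ell\ge R$, the restrictions of $\zeta$ to the cubes of one class are independent. Any family of at least $\gep n$ cubes has at least $2^{-d}\gep n$ members in one class. Hence the probability that at least $\gep n$ flat cubes are typical and misplaced is at most $2^n\kappa^{2^{-d}\gep n}\le e^{-n}$.

By Lemma~\ref{th:flat}, the event in the statement therefore has $\bP_N$-probability at most $e^{-n}+e^{-cn}$. It is determined by $\phi$, so it is negligible by \eqref{eq:n} and Lemma~\ref{th:crit}(b).
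\end{proof}

\begin{proof}[Proof of Theorem \ref{th:paths}]
Outside the three negligible events of Lemmas~\ref{th:count} and~\ref{th:mis}, fewer than $4\gep n$ cubes are misplaced. The number of sites of $\gL_N$ with $\big||\phi(x)|-u\big|>T+2$ is then at most
\[
4\gep N^d+\gep N^d+O_h(N^{d-1}),
\]
which is less than $6\gep N^d$ for large $N$. By \eqref{eq:u}, $|u-\gs_d\sqrt{2\log(1/h)}|\le2$ for small $h$. This is the assertion of the theorem with $6\gep$ in place of $\gep$ and with the constant $T+4$.
\end{proof}

\appendix

\section{Auxiliary estimates}

\subsection{Classical inequalities}\label{sec:classical}
Let $Y=(Y_1,\dots,Y_J)$ be a centered Gaussian vector with invertible covariance $\Sigma$. \v{S}id\'ak's inequality \cite{Sidak} states that $P(\max_i|Y_i|\le r)\ge\prod_iP(|Y_i|\le r)$. By the formula for the Gaussian density and by symmetry, we get for every $v\in\bbR^J$
\begin{equation}\label{eq:sidak}
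\begin{split}
P\Big(\max_i|Y_i-v_i|\le r\Big)&=e^{-\langle v,\Sigma^{-1}v\rangle/2}\,E\Big[\cosh\langle Y,\Sigma^{-1}v\rangle\,;\ \max_i|Y_i|\le r\Big]\\
&\ge e^{-\langle v,\Sigma^{-1}v\rangle/2}\prod_iP(|Y_i|\le r).
\end{split}
\end{equation}
Integrating the union bound for the tails gives, with a universal constant $C$,
\begin{equation}\label{eq:max}
E\Big[\max_iY_i^2\Big]\le C\log(2J)\,\max_i\Var Y_i .
\end{equation}
If $Y$ is standard and $\Phi$ is $L$-Lipschitz for the Euclidean norm, then \cite[Th.~5.6]{BLM}
\begin{equation}\label{eq:conc}
P\big(\Phi(Y)\ge E[\Phi(Y)]+r\big)\le e^{-r^2/(2L^2)}\qquad\text{for }r\ge0 .
\end{equation}
Finally, let $\Phi$ be a square integrable function of finitely many independent variables, and let $\Phi^{(i)}$ be obtained by resampling the $i$-th one. The Efron--Stein inequality \cite[Th.~3.1]{BLM} states that $\Var\Phi\le\frac12\sum_iE[(\Phi-\Phi^{(i)})^2]$.

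\subsection{Oscillation and Dirichlet energy}
The next lemma is the well known fact that effective resistances in a cube are bounded when $d\ge3$. We include its proof.

\begin{lemma}\label{th:osc}
Let $d\ge3$, $B=\lint1,\ell\rint^d$ and $v:B\to\bbR$. Let $\cE_B(v)$ be the sum of $(v(x)-v(y))^2$ over the edges of $B$. Then $(\osc_Bv)^2\le C\,\cE_B(v)$, where $C$ depends only on $d$.
\end{lemma}

\begin{proof}
The form $\cE_B$ has an orthonormal basis of eigenfunctions $e_j$, $j\in\lint0,\ell-1\rint^d$, with $e_j(x)$ proportional to $\prod_i\cos(\pi j_i(x_i-\frac12)/\ell)$. We have $e_j(x)^2\le(2/\ell)^d$, and the eigenvalues are $\nu_j=4\sum_i\sin^2(\pi j_i/(2\ell))\ge4|j|^2/\ell^2$. Let $\bar v$ be the average of $v$. By Cauchy--Schwarz, for every $x\in B$,
\[
(v(x)-\bar v)^2=\Big(\sum_{j\ne0}\langle v,e_j\rangle e_j(x)\Big)^2\le\cE_B(v)\sum_{j\ne0}\frac{e_j(x)^2}{\nu_j}\le C\,\cE_B(v)\,\ell^{2-d}\sum_{j\ne0}|j|^{-2}.
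\]
For $d\ge3$ the last sum is at most $C\ell^{d-2}$.
\end{proof}

\end{document}
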